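\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}

\title[Groups with a common maximal torus]{A short uniform proof of
Garibaldi's theorem on groups of type $D_{2n}$ with a common maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garibaldi proved that two adjoint groups of type $D_{2n}$ over a global field
are isomorphic if they share a maximal torus that is maximally split wherever
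the groups are not both quasi-split. We give a short proof that uses only one
property of type $D_{2n}$: its Weyl group contains $-1$. The proof needs no
Tits algebras, no algebras with involution and no tables of real or $p$-adic
forms. Triality and characteristic $2$ need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

We write $k_s$ for a separable closure of a field $k$. Semisimple groups are
connected, ``Weyl group'' means the absolute Weyl group, and $\R$ and $\C$
count as local fields. The characteristic is arbitrary.

\begin{thm}\label{global}
Let $G_1$ and $G_2$ be adjoint semisimple groups over a global field $K$, with
maximal $K$-tori $T_1$ and $T_2$. Suppose that the Weyl group of $G_1$ contains
$-1$, and that:
\begin{enumerate}
\item there is a $K_s$-isomorphism $\phi\colon G_1\to G_2$ that restricts to a
$K$-isomorphism $T_1\to T_2$;
\item at each place $v$ of $K$, either
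\begin{enumerate}
\item $G_1$ and $G_2$ are both quasi-split over $K_v$, or
\item $(T_i)_{K_v}$ contains a maximal $K_v$-split torus of $(G_i)_{K_v}$, for
$i=1,2$.
\end{enumerate}
\end{enumerate}
Then $\phi\circ\Int(g)$ is defined over $K$ for some $g\in G_1(K_s)$. In
particular, $G_1$ and $G_2$ are isomorphic over $K$.
\end{thm}

The Weyl group of type $D_{2n}$ contains every change of an even number of the
$2n$ signs, so it contains $-1$. Theorem~\ref{global} therefore includes the
main theorem of Garibaldi's paper \cite{Ga} (Theorem~20 in the journal, \S4 on
the arXiv). That theorem is the case of type $D_{2n}$, $n\ge2$, including
${}^3D_4$ and ${}^6D_4$. Its statement also assumes that the groups have the
same quasi-split inner form, which we need not assume.

\subsection*{Previous results}
Prasad and Rapinchuk \cite{PR1} studied when an absolutely simple group over a
number field is determined by its maximal tori, or by an arithmetic subgroup up
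to weak commensurability. They left type $D_{2n}$ aside, and settled $2n\ge6$
in \cite[\S9]{PR2} using embedding theorems for algebras with involution.
Garibaldi's theorem gave a new proof of that case and settled $D_4$. As an
application, length-commensurable arithmetic hyperbolic $7$-manifolds are
commensurable.

Garibaldi's proof is the simplest earlier one known to me. It reduces to local
fields by the Hasse principle. In the arXiv version of \cite{Ga}, it also uses:
\begin{itemize}
\item Steinberg's theorem on embedding tori in the quasi-split form;
\item a proof that the Tits algebras determine the Tits class;
\item a cohomological criterion for outer automorphisms, checked over $\R$ type
by type, using Clifford algebras and triality;
\item the classification of real forms by their Tits indices, and Tits's recipe
for their Tits algebras;
\item the Kneser--Bruhat--Tits vanishing theorem, and an explicit description
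of the non-archimedean forms of $D_{2n}$ by quadratic pairs.
\end{itemize}

\subsection*{What is new}
We keep the Hasse principle and replace this list by one short local argument.

Let $G,G'$ be adjoint semisimple $k$-groups. A $k_s$-isomorphism
$\phi\colon G\to G'$ is an \emph{inner twist} if
\[
\phi^{-1}\circ{}^\sigma\!\phi=\Int(z_\sigma)\quad\text{with }z_\sigma\in G(k_s),
\quad\text{for all }\sigma\in\Gal(k_s/k).
\]
Then $z$ is a cocycle. Replacing $\phi$ by $\phi\circ\Int(g)$ replaces
$z_\sigma$ by $g^{-1}z_\sigma\sigma(g)$, so it does not change the class
$[\phi]:=[z]\in H^1(k,G)$. This class is trivial exactly when some
$\phi\circ\Int(g)$ is defined over $k$.

\begin{thm}\label{local}
Let $\phi\colon G\to G'$ be an inner twist of adjoint semisimple groups over a
local field $k$, and suppose that the Weyl group contains $-1$. Let
$P\subset G$ and $P'\subset G'$ be minimal parabolic $k$-subgroups. If
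$\phi(P)$ is $G'(k_s)$-conjugate to $P'$, then $[\phi]=1$.
\end{thm}

This statement could also be extracted from the classification of forms over
local fields. The contribution here is a proof that treats all types at once.
Its key step is Lemma~\ref{key}: a rational element that carries $P$ to its
opposite forces each division algebra in the anisotropic kernel to be
isomorphic to its own opposite.

Several ideas are borrowed. The local--global plan, and the use of the
uniqueness of the local quaternion division algebra, come from \cite{Ga}.
Reduction to the anisotropic kernel goes back to Satake and Tits
\cite[\S2.7]{Ti}; we prove what we need. Comparing $P$ with its opposite is the
standard way to see that a Tits index is stable under the opposition
involution. Prasad and Rapinchuk note in \cite[\S3]{PR3} that the exceptions to
their theorem are exactly the types whose Weyl group does not contain $-1$.

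\section{Classical results used}

Besides the basic formalism of Galois cohomology, we use the following.

\smallskip\noindent
\textbf{(A) Parabolic subgroups} (Borel--Tits; see \cite[11.16 and \S20]{Bo}).
Let $G$ be semisimple over a field $k$. A parabolic $k$-subgroup $P$ is its own
normalizer, and $R_u(P)(k)$ permutes its Levi $k$-subgroups $M$ simply
transitively. Applied over $k_s$, this gives:
\begin{equation}\tag{$*$}\label{norm}
\text{an element of $G(k_s)$ normalizing both $P$ and $M$ lies in $M(k_s)$.}
\end{equation}
The parabolic $k$-subgroup $P$ is minimal if and only if $M$ is the centralizer
of a maximal $k$-split torus. We then call $(P,M)$ a \emph{minimal pair}. In
that case the adjoint group $M^{\ad}$ is anisotropic, and the opposite pair
$(P^-,M)$ is also minimal. All minimal pairs are conjugate under $G(k)$.

\smallskip\noindent
\textbf{(B) Compact forms} (Cartan; see \cite[Cor.~6.20]{Kna}).
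Any two compact real forms of a complex semisimple Lie algebra are conjugate by
an inner automorphism.

\smallskip\noindent
\textbf{(C) Non-archimedean local fields.}
Over such a field $\ell$, every anisotropic absolutely simple adjoint group is
$\PGL_1(D)$ for a central division $\ell$-algebra $D$ (Kneser \cite{Kne},
Bruhat--Tits \cite[\S4]{BT}). The group $\Br(\ell)\cong\Q/\Z$ has exactly one
element of order $2$, the class of the unique quaternion division algebra
\cite[Ch.~XIII]{SeLF}.

\smallskip\noindent
\textbf{(D) The Hasse principle.}
For an adjoint semisimple group $G$ over a global field $K$, the map
$H^1(K,G)\to\prod_vH^1(K_v,G)$ has trivial kernel. For number fields this is
\cite[Th.~6.22]{PlR}. For function fields it follows from \cite{Ha}, as
recalled in Appendix~\ref{hasse}.

\smallskip
The proof in \cite{Ga} also uses (D). Where we use the description of
anisotropic groups in (C), it uses the companion theorem of the same authors,
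that $H^1$ of a simply connected group over $\ell$ vanishes.

\section{The proofs}

\begin{lem}\label{key}
Let $G$ be a semisimple group over a non-archimedean local field $k$, whose
Weyl group contains $-1$. Let $(P,M)$ be a minimal pair. Then
\[
M^{\ad}\cong\prod_i R_{\ell_i/k}\PGL_1(D_i),
\]
where each $\ell_i/k$ is finite separable and each $D_i$ is a \emph{quaternion}
division $\ell_i$-algebra.
\end{lem}

\begin{proof}
Every adjoint group is a product of Weil restrictions of absolutely simple
adjoint groups. As $M^{\ad}$ is anisotropic, (C) gives such a decomposition
with central division algebras $D_i$ of degrees $d_i\ge2$. We must show that
$d_i=2$.

Let $T$ be a maximal $k$-torus of $M$, and let $w\in N_G(T)(k_s)$ represent
$-1$. Then $w$ conjugates $(P,M)$ to $(P^-,M)$. By (A), so does some
$g\in G(k)$, and $g\in wM(k_s)$ by \eqref{norm}. Hence $\Int(g)$ induces a
$k$-automorphism $\theta$ of $M^{\ad}$ which, up to an inner automorphism over
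$k_s$, sends every root to its negative. In particular, $\theta$ preserves each
simple factor of $M^{\ad}_{k_s}$. It therefore restricts to an
$\ell_i$-automorphism $\theta_i$ of the direct factor $\PGL_1(D_i)$ of
$M^{\ad}_{\ell_i}$.

Suppose $d_i\ge3$. The Weyl group of type $A_{d_i-1}$ does not contain $-1$, so
$\theta_i$ is not inner over $k_s$. Thus $\theta_i(x)=\tau(x)^{-1}$ for a
unique anti-automorphism $\tau$ of the matrix $k_s$-algebra
$D_i\otimes_{\ell_i}k_s$. By uniqueness, $\tau$ is defined over $\ell_i$. So
$D_i\cong D_i^{\op}$, and $[D_i]$ has order $2$ in $\Br(\ell_i)$. By (C) this
forces $d_i=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
There is nothing to prove if $k=\C$. Choose Levi $k$-subgroups $M\subset P$ and
$M'\subset P'$. By the hypothesis and (A), after composing $\phi$ with an inner
automorphism we may assume that it carries $(P,M)$ to $(P',M')$. Every
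${}^\sigma\!\phi$ then does the same, so $z_\sigma\in M(k_s)$ by \eqref{norm}.
Thus $\phi$ induces an inner twist $\psi\colon H\to H'$ between the anisotropic
groups $H=M^{\ad}$ and $H'=(M')^{\ad}$. Its cocycle is the image of $z$.

\smallskip
\emph{Step 1: $[\psi]=1$ in $H^1(k,H)$.}
If $k=\R$, then $H(\R)$ and $H'(\R)$ are compact. So $\Lie H$ and
$d\psi^{-1}(\Lie H')$ are compact real forms of $\Lie H_\C$. By (B), there is
$h\in H(\C)$ such that $\psi\circ\Int(h)$ carries $\Lie H$ to $\Lie H'$. This
isomorphism is defined over $\R$, because its differential is.

If $k$ is non-archimedean, decompose $H$ as in Lemma~\ref{key}. Shapiro's lemma
gives
\[
H^1(k,H)=\prod_iH^1(\ell_i,\PGL_1(D_i)).
\]
This set classifies families of quaternion $\ell_i$-algebras, with base point
$(D_i)$. If $[\psi]$ corresponds to $(D_i')$, then
$H'\cong\prod_iR_{\ell_i/k}\PGL_1(D_i')$. As $H'$ is anisotropic, each $D_i'$
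is a division algebra. So $D_i'\cong D_i$ by (C), and $[\psi]=1$.

\smallskip
\emph{Step 2: the center $C$ of $M$ is a torus with $H^1(k,C)=1$.}
Choose a maximal $k$-torus $T\subset M$ and a Borel subgroup of $G_{k_s}$
between $T$ and $P$. Let $\Delta$ be the set of simple roots, and
$\Delta_0\subset\Delta$ the set of simple roots of $M$. Since $G$ is adjoint,
$X^*(T)=\Z\Delta$. The scheme-theoretic center
$C=\bigcap_{\alpha\in\Delta_0}\ker\alpha$ therefore has character group
$\Z\Delta/\Z\Delta_0$, which is free with basis $\Delta\setminus\Delta_0$.

The monoid generated by this basis is also the monoid generated by the
restrictions to $C$ of the roots of $P$, so it is Galois-stable. An
automorphism of a free commutative monoid permutes its basis. Hence $C$ is a
product of tori $R_{E/k}\mathbb G_m$, and $H^1(k,C)=1$ by Hilbert's Theorem~90.

\smallskip
By Steps 1 and 2 and the exact sequence
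\[
H^1(k,C)\to H^1(k,M)\to H^1(k,H),
\]
the class of $z$ is trivial in $H^1(k,M)$, and hence in $H^1(k,G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By (1), each automorphism $\phi^{-1}\circ{}^\sigma\!\phi$ is the identity on
$T_1$. It is therefore determined by the scalars by which it acts on the simple
root groups. The simple roots form a basis of $X^*(T_1)$, so it is conjugation
by an element of $T_1(K_s)$. Thus $\phi$ is an inner twist, and we must show
that $[\phi]=1$. By (D), it suffices to check the hypothesis of
Theorem~\ref{local} over each $K_v$.

In case (a), the minimal parabolic $K_v$-subgroups of both groups are Borel
subgroups, and all Borel subgroups are conjugate over a separably closed field.

In case (b), the largest $K_v$-split subtorus $S_i$ of $(T_i)_{K_v}$ is a
maximal $K_v$-split torus of $(G_i)_{K_v}$, and $\phi(S_1)=S_2$ by (1). Choose
a cocharacter $\lambda$ of $S_1$ such that
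$\langle\alpha,\lambda\rangle\ne0$ for every root $\alpha$ that is nontrivial
on $S_1$. The cocharacters $\lambda$ and $\phi\circ\lambda$ are defined over
$K_v$, and their centralizers are $Z_{G_1}(S_1)$ and $Z_{G_2}(S_2)$. The
associated parabolic $K_v$-subgroups $P(\lambda)$ and $P(\phi\circ\lambda)$
have these centralizers as Levi subgroups, so both are minimal by (A). Finally,
$\phi(P(\lambda))=P(\phi\circ\lambda)$.
\end{proof}

\begin{rmks}
(i) The hypothesis on $-1$ is used only in Lemma~\ref{key}, and it cannot be
dropped from Theorem~\ref{local}. If $D$ is a central division algebra of
degree $3$ over $\Q_p$, then $D^{\op}$ defines a nontrivial class in
$H^1(\Q_p,\PGL_1(D))$, although both groups are anisotropic.

(ii) It matters that Theorem~\ref{local} gives $[\phi]=1$ and not merely
$G\cong G'$. Groups of type $D_{2n}$ that are isomorphic at every place can
even have different $K$-ranks \cite[\S2]{Ka}.
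\end{rmks}

\appendix

\section{The Hasse principle over function fields}\label{hasse}

We recall the standard deduction of (D) for a global function field $K$, using
flat cohomology. Let $Z$ be the center of the simply connected cover
$\widetilde G$ of $G$. Harder \cite{Ha} proved that $H^1(K,\widetilde G)=1$, so
$H^1(K,G)\to H^2(K,Z)$ has trivial kernel.

Inner twisting does not change $Z$. So there is an exact sequence
$1\to Z\to\widetilde T_0\to T_0\to1$, where $T_0$ is a maximal $K$-torus of a
Borel $K$-subgroup of the quasi-split inner form of $G$. The character groups
of $\widetilde T_0$ and $T_0$ have Galois-stable bases, namely the fundamental
weights and the simple roots. Hence $H^1(K,T_0)=1$, and $H^2(K,Z)$ embeds in
$H^2(K,\widetilde T_0)$, which is a product of Brauer groups of global fields.
There a locally trivial class is trivial, by the
Albert--Brauer--Hasse--Noether theorem.

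\section{The criterion for outer automorphisms}

The other goal of \cite{Ga} is the criterion below. It is not used above. For
completeness we recover it by a standard twisting argument.

Let $G$ be semisimple and simply connected over any field $k$, with center $Z$,
adjoint group $\bar G$ and Dynkin diagram $\Delta$. Put $\Pi=\Aut(\Delta)(k)$,
and consider the natural maps
\[
\delta\colon H^1(k,\bar G)\to H^2(k,Z),\qquad
\varepsilon\colon H^1(k,\bar G)\to H^1(k,\Aut G).
\]
Write $G={}_\xi G_0$, with $G_0$ quasi-split and $\xi$ a cocycle in $\bar G_0$.
The Tits class is $t_G=\delta_0[\xi]$, where $\delta_0$ is the map $\delta$ for
$G_0$.

\begin{prop}[{\cite[\S2]{Ga}}]
The image of $\Aut(G)(k)$ in $\Pi$ is contained in the stabilizer of $t_G$.
The following are equivalent:
\textup{(a)} equality holds;
\textup{(b)} $H^1(k,Z)\to H^1(k,G)\to H^1(k,\Aut G)$ is exact;
\textup{(c)} $\ker\delta\cap\ker\varepsilon$ is trivial.
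\end{prop}

\begin{proof}
The group $\Pi$ acts on $G_0$ by pinned $k$-automorphisms, and $\delta_0$ is
equivariant by functoriality. The $k$-isomorphisms
${}_\xi G_0\to{}_\eta G_0$ are the maps $\Int(g)\circ\pi$ with $\pi\in\Pi$,
$g\in\bar G_0(k_s)$ and $\pi(\xi_\sigma)=g^{-1}\eta_\sigma\sigma(g)$. So the
image of $\Aut(G)(k)$ is the stabilizer of $[\xi]$, which lies in the
stabilizer of $t_G$. The two are equal if and only if the orbit $\Pi[\xi]$
meets the fiber $\delta_0^{-1}(t_G)$ only in $[\xi]$.

The twisting bijection $H^1(k,\bar G)\to H^1(k,\bar G_0)$ identifies
$\ker\varepsilon$ with this orbit and $\ker\delta$ with this fiber. So (a) and
(c) are equivalent. Finally, let $q\colon H^1(k,G)\to H^1(k,\bar G)$ be the
natural map. Condition (b) says that $\ker(\varepsilon q)=\ker q$. This is (c),
because the image of $q$ is $\ker\delta$.
\end{proof}

\end{document}
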